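\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\gmod}{H_n\text{-}\mathbf{gmod}}
\newcommand{\stab}{H_n\text{-}\mathbf{g}\underline{\mathbf{mod}}}
\newcommand{\shift}[1]{\{#1\}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclotomic rings from the growth of free resolutions}
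\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 13D02, 16T05}
\keywords{Categorification, cyclotomic rings, stable category, Poincar\'e series}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Laugwitz and Qi that, for every $n\geq 2$, the ring $\OO_n$ of cyclotomic integers is the Grothendieck ring of a triangulated monoidal category. The proof rests on one inequality for Poincar\'e series. Our category is theirs when $n$ has at most two distinct prime factors. Otherwise it is a further quotient of theirs, and the same inequality shows that this correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The program of Crane and Frenkel \cite{CF} calls for categorifying quantum invariants at an $n$th root of unity. A first step is to realize the ground ring
\[
\OO_n=\Z[\nu,\nu^{-1}]/(\Phi_n(\nu))
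\]
as the Grothendieck ring of a triangulated monoidal category, where $\Phi_n$ is the $n$th cyclotomic polynomial. Khovanov \cite{Kh} posed this problem. He solved it for a prime $n=p$, using the stable category of graded $\Bbbk[d]/(d^p)$-modules in characteristic $p$. Mirmohades \cite{Mir} treated products of two primes.

For arbitrary $n=p_1^{a_1}\cdots p_t^{a_t}$, Laugwitz and Qi \cite{LQ} introduced the graded algebra
\begin{equation}\label{eq-H}
H_n=\Bbbk[d_1,\dots,d_t]/(d_1^{p_1},\dots,d_t^{p_t}),\qquad \deg d_k=n/p_k.
\end{equation}
Its modules have a tensor product when $\Bbbk$ contains a primitive $N$th root of unity, where $N=n^2/(p_1\cdots p_t)$. Their main theorem \cite[Theorem 5.15]{LQ} states that a Verdier quotient of the stable category of $H_n$ has Grothendieck ring $\OO_n$, with the grading shift giving the root of unity.

\subsection{Outline of the construction}
We prove this for all $n\geq 2$ and over all of these fields (Theorem \ref{thm-main}). Let $V_k=H_n/(d_l: l\neq k)$, and let $\cO_n$ be the quotient of the stable category by the thick subcategory $\bfJ$ generated by the grading shifts of $V_1,\dots,V_t$. The relations $[V_k]=0$ make $K_0(\cO_n)$ a quotient of $\OO_n$. The difficulty is to show that the direct summands which appear in $\bfJ$ impose no other relation.

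For this we use the series $P_M(r)=\sum_i\dim_r\Tor_i^{H_n}(\Bbbk,M)$, where $\dim_r$ is the graded dimension evaluated at $0<r<1$. Its terms are non-negative, so an upper bound on its growth passes to cones and to direct summands. Thus the bound $P_M(r)=O((1-r)^{1-t})$, as $r\to1$, spreads from the $V_k$ to all of $\bfJ$. For $\zeta=e^{2\pi \sqrt{-1}/n}$, a minimal free resolution gives
\[
|\dim_{r\zeta}M|\;\leq\;|\dim_{r\zeta}H_n|\cdot P_M(r).
\]
The first factor on the right vanishes to order $t$ at $r=1$. Hence $\dim_\zeta M=0$ for all $M$ in $\bfJ$, which is what is needed.

For $t\leq 2$ the category $\cO_n$ is exactly that of \cite{LQ}. For $t\geq 3$ the subcategory chosen in \cite{LQ} is too small: the Grothendieck group of the quotient surjects onto a free abelian group of rank $(t-1)\varphi(n)$, whereas $\OO_n$ has rank $\varphi(n)$ (Proposition \ref{prop-compare}). In that case \cite[Theorem 5.15]{LQ} is false for the category as defined there, and we prove it with the subcategory enlarged to $\bfJ$. All references to \cite{LQ} are to the arXiv text.

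\subsection{Summary of contents}
Sections \ref{sec-stable} and \ref{sec-Hn} recall stable categories and the tensor product of $H_n$-modules. Section \ref{sec-ideal} contains the growth estimate. In Section \ref{sec-cat} we compute $K_0(\cO_n)$ and then compare $\cO_n$ with the category of \cite{LQ}.

\subsection{Comparison with earlier work}
The algebra $H_n$, its tensor product, the modules $V_k$ and the plan of taking a Verdier quotient are from \cite{LQ}, building on Kapranov's complexes \cite{Kap} and on \cite{Kh,Mir}. Both \cite{Mir} and \cite{LQ} control direct summands by constructing several ideals, proving that these are mutually orthogonal, and deducing that their sum is thick. Our estimate replaces all three steps. We compute no morphism spaces, use no Hopf algebra theory, and assume no result of \cite{LQ}.

The idea that slow growth of a resolution forces the graded dimension to vanish at a root of unity is not new. Ostrik \cite{Ost} and Nakano, Parshall and Vella \cite[Theorem 3.4.1]{NPV} used it to bound support varieties, and Proposition \ref{prop-divisible} is a version of their argument, which we prove in full. Quotients by modules of less than maximal complexity go back to Carlson, Donovan and Wheeler \cite{CDW}. What we add is the use of this estimate to compute the Grothendieck ring.

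Levy \cite{Lev} has shown that every domain of characteristic zero, and so in particular $\OO_n$, is the Grothendieck ring of a symmetric monoidal stable category. His examples in \cite[Section 1]{Lev} use an ultraproduct over all primes, a theorem of Ax to choose the ultrafilter, the compatibility of $K_0$ with ultraproducts, and a dense subcategory cut out by a condition on $K_0$. They settle the bare existence question. They are not constructed over a prescribed field, however, and duality acts trivially on their Grothendieck rings. In the statement proved here, as in \cite{LQ}, the objects are finite-dimensional modules over the given field, the root of unity is the grading shift, and duality is complex conjugation.

\section{The stable category}\label{sec-stable}

\subsection{Notation}
Fix $n=p_1^{a_1}\cdots p_t^{a_t}\geq 2$, with distinct primes $p_k$ and $a_k\geq1$. Put $n_k=n/p_k$ and $N=n^2/(p_1\cdots p_t)$. Let $\Bbbk$ be a field and $q\in\Bbbk$ a root of $\Phi_N$. Any primitive $N$th root of unity will do, but we also allow the characteristic to divide $n$. We identify $\OO_n$ with $\Z[\zeta]\subset\mathbb{C}$, where $\zeta=e^{2\pi \sqrt{-1}/n}$.

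A \emph{module} is a finite-dimensional $\Z$-graded module over the algebra \eqref{eq-H}, and module maps preserve degrees. They form the category $\gmod$. We write $|x|$ for the degree of a homogeneous element, and $M\shift{j}$ for $M$ with all degrees raised by $j$; the opposite sign is used in \cite{LQ}. We set $\dim_\nu M=\sum_i\dim_\Bbbk(M^i)\nu^i$ and denote the value of this Laurent polynomial at $z$ by $\dim_zM$. For example,
\begin{equation}\label{eq-dimH}
\dim_\nu H_n=f_1(\nu)\cdots f_t(\nu),\qquad\text{where } f_k(\nu)=\frac{1-\nu^n}{1-\nu^{n_k}}.
\end{equation}
Each $f_k$ has a simple zero at $\zeta$, since $\zeta^n=1\neq\zeta^{n_k}$.

\subsection{Stable categories and their quotients}\label{subsec-facts}
The algebra $H_n$ is local and Frobenius. Hence every module has a composition series with factors $\Bbbk\shift{j}$, and the projective modules and the injective modules are both the free ones, that is, the direct sums of shifts of $H_n$. The stable category $\stab$ is obtained from $\gmod$ by killing the maps that factor through a free module.

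By a triangulated monoidal category we mean one whose tensor product is exact in each variable. A \emph{thick} subcategory is a full triangulated subcategory closed under isomorphisms and direct summands. We use the following standard facts.
\begin{enumerate}
\item[(S)] The category $\stab$ is triangulated, and up to isomorphism its distinguished triangles are those induced by short exact sequences. An exact endofunctor of $\gmod$ that preserves free modules induces an exact endofunctor of $\stab$ \cite[Chapter I, \S2]{Hap}. Two modules are isomorphic in $\stab$ exactly when they become isomorphic after adding free modules.
\item[(V)] If $\cS$ is a thick subcategory of an essentially small triangulated category $\cT$, then inverting the morphisms with cone in $\cS$ gives a triangulated category $\cT/\cS$ with the same objects. Exact endofunctors of $\cT$ that preserve $\cS$ descend to $\cT/\cS$ \cite[Section 4]{Kr}. The group $K_0(\cT/\cS)$ is the quotient of $K_0(\cT)$ by the classes of the objects of $\cS$ \cite[Expos\'e VIII, Proposition 3.1]{SGA}.
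\end{enumerate}

\section{The tensor product of \texorpdfstring{$H_n$}{Hn}-modules}\label{sec-Hn}

We recall the tensor product of \cite{LQ} and check its properties directly. The integer $N$ divides $n_kn_l$ for $k\neq l$, and $N/\gcd(N,n_k^2)=p_k$. Therefore
\begin{equation}\label{eq-q}
q^{n_kn_l}=1\quad(k\neq l),\qquad \Phi_{p_k}(q^{n_k^2})=0.
\end{equation}
Indeed, these identities hold for a complex primitive $N$th root of unity, and hence for any root of its minimal polynomial $\Phi_N$.

\begin{lemma}\label{lem-tensor}
For modules $M$ and $X$, the formula
\[
d_k(x\otimes y)=d_kx\otimes y+q^{n_k|x|}\,x\otimes d_ky
\]
makes the graded vector space $M\otimes X$ a module. With this product $\gmod$ is a monoidal category with unit $\Bbbk$.
\end{lemma}

\begin{proof}
Call the two terms $A_k(x\otimes y)$ and $B_k(x\otimes y)$. The $A_k$ commute with one another, as do the $B_k$, and $B_kA_l=q^{n_kn_l}A_lB_k$. By \eqref{eq-q}, the operators $A_k+B_k$ commute. For $0<i<p_k$ the Gaussian binomial coefficient ${p_k\brack i}_\nu$ is divisible by $\Phi_{p_k}(\nu)$. So \eqref{eq-q} and the $q$-binomial theorem give $(A_k+B_k)^{p_k}=A_k^{p_k}+B_k^{p_k}=0$. The associativity and unit maps of graded vector spaces visibly commute with each $d_k$.
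\end{proof}

\begin{lemma}\label{lem-filtration}
Both $M\otimes X$ and $X\otimes M$ have finite filtrations whose subquotients are grading shifts of $M$.
\end{lemma}

\begin{proof}
Tensoring is exact, so a composition series of $X$ reduces us to $X=\Bbbk\shift{j}$. Isomorphisms from $M\shift{j}$ to $M\otimes\Bbbk\shift{j}$ and to $\Bbbk\shift{j}\otimes M$ are given by $x\mapsto x\otimes1$ and $x\mapsto q^{j|x|}\,1\otimes x$.
\end{proof}

In particular $M\otimes X$ and $X\otimes M$ are free when $M$ is. By (S), $\stab$ is a triangulated monoidal category.

\section{A tensor ideal of slowly growing modules}\label{sec-ideal}

\subsection{Growth of resolutions}
For a module $M$ and $0<r<1$, put
\[
P_M(r)=\sum_{i\geq0}\dim_r\Tor_i^{H_n}(\Bbbk,M)\ \in[0,\infty].
\]

\begin{definition}
For an integer $0\leq c\leq t$, let $\bfG_c$ be the class of modules $M$ such that $(1-r)^cP_M(r)$ is bounded for $\frac12\leq r<1$.
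\end{definition}

\begin{lemma}\label{lem-growth}
The class $\bfG_c$ is a thick subcategory of $\stab$. It contains every grading shift of $H_n/(d_l:l\in S)$, for every subset $S\subseteq\{1,\dots,t\}$ with $c$ elements.
\end{lemma}

\begin{proof}
We have $P_{H_n}=1$, $P_{M\shift{j}}=r^jP_M$ and $P_{M\oplus M'}=P_M+P_{M'}$. So $\bfG_c$ contains the free modules and is closed under grading shifts, direct sums and direct summands. If $M$ is a retract of $M'$ in $\stab$, then it is a direct summand of $M'\oplus F$ for some free $F$. Thus $\bfG_c$ is closed under retracts, and in particular under isomorphisms, in $\stab$. In a short exact sequence, the series of each term is at most the sum of the series of the other two, by the long exact sequence for $\Tor$. By (S), $\bfG_c$ is thick.

Over $R_l=\Bbbk[d_l]/(d_l^{p_l})$, the module $\Bbbk$ has the periodic minimal resolution
\[
\cdots\longrightarrow R_l\shift{n+n_l}\xrightarrow{\ d_l\ }R_l\shift{n}\xrightarrow{\ d_l^{p_l-1}\ }R_l\shift{n_l}\xrightarrow{\ d_l\ }R_l.
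\]
Take the ordinary tensor product over $\Bbbk$ of these complexes for $l\in S$ and of the algebras $R_k$ for $k\notin S$. It is a minimal free resolution of $H_n/(d_l:l\in S)$, whose series is therefore
\[
\prod_{l\in S}\frac{1+r^{n_l}}{1-r^n}\leq \frac{2^c}{(1-r)^c}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-divisible}
If $M$ lies in $\bfG_c$, then $\Phi_n(\nu)^{t-c}$ divides $\dim_\nu M$ in $\Z[\nu,\nu^{-1}]$.
\end{proposition}

\begin{proof}
Let $F_\bullet\to M$ be a minimal graded free resolution and $T_i=\Tor_i^{H_n}(\Bbbk,M)$, so that $\dim_\nu F_i=\dim_\nu H_n\cdot\dim_\nu T_i$. If $Z_s\subseteq F_s$ is the kernel of the differential, where $s\geq1$, exactness gives
\[
\dim_zM=\dim_zH_n\cdot\sum_{i=0}^s(-1)^i\dim_zT_i+(-1)^{s+1}\dim_zZ_s.
\]
Take $z=r\zeta$ with $\frac12\leq r<1$. Then $|\dim_zT_i|\leq\dim_rT_i$ and $|\dim_zZ_s|\leq\dim_rH_n\cdot\dim_rT_s$. The last bound tends to zero as $s\to\infty$, because $P_M(r)$ is finite. Hence
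\[
|\dim_{r\zeta}M|\leq|\dim_{r\zeta}H_n|\cdot P_M(r).
\]
As $r\to1$, the first factor on the right is $O((1-r)^t)$ by \eqref{eq-dimH}, and the second is $O((1-r)^{-c})$. So the Laurent polynomial $\dim_\nu M$ vanishes to order at least $t-c$ at $\zeta$. The claim follows, since $\Phi_n$ is the monic minimal polynomial of $\zeta$.
\end{proof}

\begin{corollary}\label{cor-euler}
For every thick subcategory $\cS\subseteq\bfG_c$, the rule $[M]\mapsto\dim_\nu M$ defines a surjective group homomorphism
\[
K_0(\stab/\cS)\longrightarrow\Z[\nu,\nu^{-1}]/(\Phi_n(\nu)^{t-c}).
\]
\end{corollary}

\begin{proof}
Modulo $\Phi_n^{t-c}$, the graded dimension is additive on short exact sequences and vanishes on free modules and on $\cS$. It is therefore well defined by (S) and (V). It sends $\Bbbk\shift{j}$ to $\nu^j$.
\end{proof}

\subsection{The tensor ideal \texorpdfstring{$\bfJ$}{J}}
Let $V_k=H_n/(d_l:l\neq k)$, so that $\dim_\nu V_k=f_k(\nu)$.

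\begin{definition}
Let $\bfJ$ be the smallest thick subcategory of $\stab$ containing $V_k\shift{j}$ for all $1\leq k\leq t$ and $j\in\Z$.
\end{definition}

\begin{lemma}\label{lem-ideal}
The subcategory $\bfJ$ is a two-sided tensor ideal, and $\bfJ\subseteq\bfG_{t-1}$.
\end{lemma}

\begin{proof}
Grading shifts are exact autoequivalences that permute the generators, so they preserve $\bfJ$. Since $\bfJ$ is closed under extensions, Lemma \ref{lem-filtration} shows that it is an ideal. The inclusion follows from Lemma \ref{lem-growth}.
\end{proof}

\section{Categorifying cyclotomic rings}\label{sec-cat}

\subsection{The quotient category}
Define
\[
\cO_n=\stab/\bfJ.
\]
If a morphism $s$ has its cone in $\bfJ$, then so do $s\otimes\mathrm{id}_X$ and $\mathrm{id}_X\otimes s$, by Lemma \ref{lem-ideal}. Hence the tensor product descends to $\cO_n$ together with its associativity and unit constraints, and by (V) it stays exact in each variable. So $\cO_n$ is a $\Bbbk$-linear triangulated monoidal category.

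\subsection{The Grothendieck ring}

\begin{theorem}\label{thm-main}
For every $n\geq2$, the graded dimension induces a ring isomorphism
\[
K_0(\cO_n)\cong\Z[\nu,\nu^{-1}]/(\Phi_n(\nu))=\OO_n,
\]
under which the grading shift $\shift{1}$ becomes multiplication by $\nu$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-ideal} and Corollary \ref{cor-euler}, with $c=t-1$, give a surjection $\chi\colon K_0(\cO_n)\to\OO_n$. It is a ring homomorphism and takes $\shift{1}$ to multiplication by $\nu$, because the same is true of $\dim_\nu$.

Let $u=[\Bbbk\shift{1}]$, a unit of $K_0(\cO_n)$. A composition series shows that $[M]=\dim_uM$ for every module $M$. Hence $u^{\pm1}$ generate the ring $K_0(\cO_n)$, and $f_k(u)=[V_k]=0$. In particular $u^n=1$. Put $u_k=u^{n/p_k^{a_k}}$, so that
\[
\Phi_{p_k^{a_k}}(u_k)=f_k(u)=0.
\]
The exponents $n/p_k^{a_k}$ have greatest common divisor $1$, so $u_1,\dots,u_t$ also generate the ring. As an abelian group it is therefore spanned by the $\varphi(n)$ monomials $u_1^{b_1}\cdots u_t^{b_t}$ with $0\leq b_k<\varphi(p_k^{a_k})$. We obtain surjections
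\[
\Z^{\varphi(n)}\longrightarrow K_0(\cO_n)\xrightarrow{\ \chi\ }\OO_n\cong\Z^{\varphi(n)}.
\]
Their composite must be bijective, and so $\chi$ is bijective.
\end{proof}

The count of monomials amounts to the classical equality of ideals $(f_1,\dots,f_t)=(\Phi_n)$ in $\Z[\nu]$; see de Bruijn \cite{dB}.

\begin{remark}
The duality statements of \cite{LQ} hold as well. Let $H_n$ act on the graded dual $M^*$ by $(d_kg)(x)=-q^{-n_k|x|}g(d_kx)$. The usual maps $M\otimes M^*\to\Bbbk$ and $\Bbbk\to M^*\otimes M$ then commute with each $d_k$. The action $(d_kg)(x)=-q^{n_k|g|}g(d_kx)$ gives a dual on the other side. Monoidal functors preserve duals, so $\cO_n$ is rigid, and
\[
\Hom_{\cO_n}(M\otimes L,X)\cong\Hom_{\cO_n}(L,M^*\otimes X).
\]
Since $\dim_\zeta M^*=\dim_{\zeta^{-1}}M$, duality induces complex conjugation on $\OO_n$.
\end{remark}

\subsection{The category of Laugwitz and Qi}
This subsection is not needed for Theorem \ref{thm-main}. Let $\cO_n^{\mathrm{LQ}}$ be the category of \cite[Definition 5.6]{LQ}. For $t=1$ it is $\stab$. For $t\geq2$, put $W_k=H_n/(d_k)$. The subcategory killed in \cite{LQ} is made up of direct sums of summands of modules that are filtered by shifts of one of the $W_k$. Its thick closure is the thick subcategory $\bfJ'$ generated by all the $W_k\shift{j}$, and so $\cO_n^{\mathrm{LQ}}=\stab/\bfJ'$.

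\begin{proposition}\label{prop-compare}
If $t\leq2$, then $\cO_n^{\mathrm{LQ}}=\cO_n$. If $t\geq3$, then $\cO_n$ is a Verdier quotient of $\cO_n^{\mathrm{LQ}}$, and $K_0(\cO_n^{\mathrm{LQ}})$ is not isomorphic to $\OO_n$, even as an abelian group.
\end{proposition}

\begin{proof}
For $t=1$ we have $V_1=H_n$, so $\bfJ=0$. For $t=2$ we have $V_1=W_2$ and $V_2=W_1$, so $\bfJ=\bfJ'$.

Let $t\geq3$ and $l\neq k$. The powers of the ideal $(d_i:i\neq k,l)$ filter $W_k$ by direct sums of shifts of $V_l$. Hence $\bfJ'\subseteq\bfJ$. By Lemma \ref{lem-growth} we also have $\bfJ'\subseteq\bfG_1$. Corollary \ref{cor-euler} then maps $K_0(\cO_n^{\mathrm{LQ}})$ onto $\Z[\nu,\nu^{-1}]/(\Phi_n^{t-1})$, which is free abelian of rank $(t-1)\varphi(n)>\varphi(n)$.
\end{proof}

\begin{remark}
The step that fails in the proof of \cite[Theorem 5.15]{LQ} is the identity $\gcd\{[W_l]:l\neq k\}=[V_k]$, which is used there to conclude that $[V_k]=0$. Every $\dim_\nu W_l=\prod_{i\neq l}f_i$ vanishes to order $t-1$ at $\zeta$, while $\dim_\nu V_k=f_k$ has a simple zero. The first case affected is $n=30$.

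The orthogonality argument of \cite{LQ} does not carry over when the $W_k$ are replaced by the $V_k$. For $t\geq3$, the non-free module $W_3$ is filtered both by shifts of $V_1$ and by shifts of $V_2$. The thick ideals generated by $V_1$ and by $V_2$ therefore share a non-zero object.
\end{remark}

\end{document}
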